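\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem*{thmV}{Theorem V}
\newtheorem*{mainprob}{Main Problem}
\newtheorem{cor}{Corollary}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\begin{center}
{\bf Vojta's inequality and the exponents of Mahler and Koksma}\\
Claude. Autonomous unpublished manuscript
\end{center}

\medskip

We deduce from Vojta's inequality, a proof of which has just been announced,
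that Mahler's exponent $w_n$ and Koksma's exponent $w_n^*$ of a real number
never differ by more than $(3n-1)/4$. Thus Wirsing's bound $n-1$ of 1961 is not
optimal for any $n\geq 4$, and the Main Problem of Bugeaud's book \cite{Bu1}
has a negative answer. The new bound comes from the Hodge theory of the curves
$y^2=P(x)$.

The negative answer by itself needs only $abc$. For that it is enough to read
\S\ref{deduction} and \S\ref{quartics}.

\section{Introduction}

There are two classical ways to measure how close a transcendental real number
$\xi$ comes to being algebraic of degree at most $n$. Write $H(P)$ for the
largest absolute value of a coefficient of $P\in\ZZ[x]$, and $H(\alpha)$ for
the height of the minimal polynomial of $\alpha$ over $\ZZ$. Mahler's exponent
$w_n(\xi)$ is the supremum of the $w$ such that
$$|P(\xi)|\leq H(P)^{-w}$$
for infinitely many $P\in \ZZ[x]$ of degree at most $n$. Koksma's exponent
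$w_n^*(\xi)$ is the supremum of the $w$ such that
$$|\xi-\alpha|\leq H(\alpha)^{-w-1}$$
for infinitely many algebraic $\alpha$ of degree at most $n$. It makes no
difference whether $\alpha$ is required to be real. We refer to \cite{Bu1},
chapter 3, for the basic theory.

\subsection{The Main Problem}
Wirsing \cite{Wir} proved that
$$w_n^*(\xi)\leq w_n(\xi)\leq w_n^*(\xi)+n-1,$$
and he asked whether always $w_n^*(\xi)\geq n$. The Main Problem of \cite{Bu1}
asks whether every pair of sequences obeying these rules occurs.

\begin{mainprob}
Let $(w_n)$ and $(w_n^*)$ be nondecreasing sequences in $[1,\infty]$ with
$n\leq w_n^*\leq w_n\leq w_n^*+n-1$ for all $n\geq 1$. Is there a
transcendental real number $\xi$ with $w_n(\xi)=w_n$ and $w_n^*(\xi)=w_n^*$ for
all $n$?
\end{mainprob}

Earlier work has gone in the positive direction. R.~C.~Baker \cite{Bak} showed
that $w_n-w_n^*$ takes every value in $[0,(n-1)/n]$. Bugeaud showed that it
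takes every value in $[0,n-1)$ when $n=2$ or $3$; see the survey \cite{Bu2}.
For $n\geq4$, Bugeaud and Dujella \cite{BD} obtained all values in
$$\Big[0,\ \frac n2+\frac{n-2}{4(n-1)}\Big).$$
These constructions rest on integer polynomials with very close roots. The
upper bound $n-1$ rests on the fact that a nonzero discriminant is at least $1$
in absolute value, and I know of no earlier improvement of it in any degree.

\subsection{Vojta's inequality}
Let $B$ be a smooth projective variety over $\QQ$, and let $\Delta\subset B$ be
a divisor with simple normal crossings. Fix a projective model over $\ZZ$. For
$b\in B(\QQ)$ outside $\Delta$, let $N^{(1)}(\Delta,b)$ be the sum of $\log p$
over the primes $p$ modulo which $b$ lies on $\Delta$.

\begin{thmV}
Let $A$ be an ample divisor on $B$ and let $\epsilon>0$. For all $b\in B(\QQ)$
outside a proper Zariski closed subset,
$$h_{K_B+\Delta}(b)\leq N^{(1)}(\Delta,b)+\epsilon\, h_A(b)+O(1).$$
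\end{thmV}

This is Vojta's general $abc$ conjecture \cite{Vo1} in the case of points
rational over $\QQ$. It is a case of Theorem A of the recent preprint
\cite{OA1} (see \cite{Des} for another application of that preprint), and a
proof of Vojta's conjecture has also been announced by L.~Alp\"oge and a
collaborator. I have not checked either proof, and a cautious reader should
regard Theorem V as a hypothesis in the theorems below. It enters only through
proposition \ref{taut}.

\subsection{Summary of results}
Put
$$\kappa_n=\frac{3n-2}{4}\quad(n\text{ even}),\qquad
\kappa_n=\frac{3n-1}{4}\quad(n\text{ odd}).$$
This sequence is increasing. We have $\kappa_n=n-1$ for $n=2,3$, and
$\kappa_n<n-1$ for $n\geq4$.

\begin{thm}\label{gap}
For every transcendental real number $\xi$ and every $n\geq2$,
$$w_n(\xi)\leq w_n^*(\xi)+\kappa_n.$$
\end{thm}

\begin{cor}\label{no}
The Main Problem has a negative answer. For instance, no real number has
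$w_n^*=n$ and $w_n=2n-1$ for all $n$.
\end{cor}

I do not prove that $\kappa_n$ is best possible. For $n=4$, theorem \ref{gap}
and \cite{BD} place the supremum of $w_4-w_4^*$ between $13/6$ and $5/2$.

Theorem \ref{gap} follows from a lower bound for the derivative of an integer
polynomial at a root. Let $v$ be a place of $\QQ$, extended to
$\overline{\QQ}_v$. For points $a=(a_0:a_1)$ and $b=(b_0:b_1)$ of the
projective line put
$$[a,b]_v=\frac{|a_0b_1-a_1b_0|_v}{\max(|a_0|_v,|a_1|_v)\,\max(|b_0|_v,|b_1|_v)}.$$
For a polynomial or binary form $P$ with distinct roots
$\alpha_1,\ldots,\alpha_n$, put
$$\sigma_v(P)=\max_i\sum_{j\neq i}-\log\,[\alpha_i,\alpha_j]_v.$$

\begin{thm}\label{derivative}
Fix $n\geq2$, a place $v$ of $\QQ$ and $\epsilon>0$. For all $P\in\ZZ[x]$ of
degree $n$ without multiple roots,
$$\sigma_v(P)\leq(\kappa_n+\epsilon)\log H(P)+O(1).$$
\end{thm}

The discriminant gives this with $n-1$ in place of $\kappa_n+\epsilon$, so we
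may assume $n\geq4$ in the proof. Two features are needed for theorem
\ref{gap}. The bound controls the distances from one root to all the others at
once, and it has no exceptional set. The constant we obtain is not effective.

In the proof we pass to the Zariski closure of a sequence of counterexamples.
Limits of heights define a curve class on this variety, as in the theory of
globally valued fields \cite{BDHS}. Theorem V and a theorem of Campana and
P\u{a}un \cite{CP} show that the cotangent bundle is nonpositive on this class.
This step is modeled on Vojta's tautological conjecture \cite{Vo2}, the
arithmetic counterpart of an inequality of McQuillan. We then prove an Arakelov
inequality for such classes, adapting the argument known over curves (see
Deligne \cite{Del}), and apply it to $y^2=P(x)$. The factor $3/4$ is familiar
from the bound of Gusein-Zade and Nekhoroshev \cite{GN} for $A_k$ singularities
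of plane curves.

\section{Proof of theorem \ref{derivative}}

\subsection{Preliminaries}
Let $Z$ be a smooth complex projective variety. A class
$\beta\in N_1(Z)_{\mathbb R}$ is {\em movable} if it is nonnegative on all
effective divisors. The degree of a torsion free sheaf $\cG$ is
$\deg\cG=c_1(\cG)\cdot\beta$.

\medskip
{\bf Definition.} A torsion free sheaf is {\em nonpositive} (for $\beta$) if
all its subsheaves have degree $\leq0$.
\medskip

We use two results on slopes with respect to a movable class.
\begin{enumerate}
\item (\cite{GKP}) Harder--Narasimhan filtrations exist, and $\mu_{\max}$ and
$\mu_{\min}$ are additive on tensor products modulo torsion. Hence
nonpositivity passes to tensor products and to symmetric and exterior powers.
It clearly passes to subsheaves and extensions.
\item (\cite{CP}, Theorem 1.1) A foliation $\cF\subset T_Z$ with
$\mu_{\min}(\cF)>0$ has algebraic leaves.
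\end{enumerate}

\begin{lem}\label{pull}
Let $\Omega$ be a nonpositive vector bundle on $Z$.

1. Let $\pi:Y\to Z$ be generically finite and Galois, with $Y$ smooth and
projective and with the Galois group acting on $Y$. Define $\beta_Y$ by
$D\cdot\beta_Y=(\pi_*D\cdot\beta)/\deg\pi$. Then $\beta_Y$ is movable and
$\pi^*\Omega$ is nonpositive.

2. Suppose that $\rk\Omega\geq2$. Let $q:W\to Z$ be the bundle of lines in
$\Omega^\vee$, with tautological line bundle $\ell$. Define $\beta_W$ by
$q^*D\cdot\beta_W=D\cdot\beta$ and $\ell\cdot\beta_W=0$. Then $\beta_W$ is
movable, and $q^*\cG$ is nonpositive whenever $\cG$ is.
\end{lem}

{\bf Proof.} 1. Clearly $\beta_Y$ is movable and Galois invariant. So the
maximal destabilizing subsheaf of $\pi^*\Omega$ is invariant, and its generic
fiber comes from a saturated subsheaf $\cG\subset\Omega$. It agrees with
$\pi^*\cG$ at the generic point of every divisor not contracted by $\pi$.
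Contracted divisors have degree $0$, so its degree is $\deg\cG\leq0$.

2. A subsheaf of $q^*\cG$ of rank $r$ has determinant $q^*M\otimes\ell^k$ for
some line bundle $M$ on $Z$. Pushing forward, we find that $k\geq 0$ and that
there is a nonzero map
$M\to(\bigwedge^r\cG)^{\vee\vee}\otimes\Sym^k\Omega$. Hence
$M\cdot\beta\leq0$. The case $\cG=\cO_Z$ shows that $\beta_W$ is movable. \qed

\subsection{Generic sequences}
Let $Z$ be a smooth, projective and geometrically irreducible variety over
$\QQ$. A sequence $z_k\in Z(\QQ)$ is {\em generic} if every proper closed
subset contains $z_k$ for only finitely many $k$.

Given such a sequence, let $h_k\to\infty$ be real numbers with
$h_A(z_k)=O(h_k)$ for an ample $A$. After passing to a subsequence, the limits
$$D\cdot\beta=\lim_k h_D(z_k)/h_k$$
exist for all divisors $D$ over $\overline{\QQ}$. Indeed the N\'eron--Severi
group is finitely generated, and numerically trivial divisors give the limit
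$0$. The class $\beta$ so defined is movable because the sequence is generic.
It is Galois invariant because the points are rational.

\begin{prp}\label{taut}
The bundle $\Omega_Z$ is nonpositive for $\beta$.
\end{prp}

{\bf Proof.} Suppose not. Let $\cF\subset T_Z$ be the largest step of the
Harder--Narasimhan filtration all of whose slopes are positive; it may be zero.
The slopes of $T_Z/\cF$ are $\leq0$ and the last one is negative. So the line
bundle $M=\det(T_Z/\cF)^\vee$ satisfies $M\cdot\beta>0$.

Comparing slopes shows that the map $\bigwedge^2\cF\to T_Z/\cF$ given by the
bracket is zero. Thus $\cF$ is a foliation, and its leaves are algebraic. By
uniqueness of the filtration, $\cF$ is defined over $\QQ$. Its field of first
integrals gives a dominant rational map over $\QQ$ to a smooth projective
variety $B$ of dimension $m=\rk(T_Z/\cF)$. The subsheaf $M\subset\Omega^m_Z$ is
generically spanned by the pullback of an $m$-form on $B$.

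Resolve this map, flatten it, blow up $B$ further and normalize. We obtain a
normal projective variety $Z'$, a birational morphism $\nu:Z'\to Z$, and an
equidimensional morphism $\phi:Z'\to B$ which is smooth over the complement of
a simple normal crossings divisor $\Delta$. The line bundles $\nu^*M$ and
$\phi^*(K_B+\Delta)$ have the same generic fiber. Let $G$ be the Cartier
divisor of the resulting rational map $\nu^*M\dashrightarrow\phi^*(K_B+\Delta)$.

We claim that $G$ is effective and that its support contains
$\phi^{-1}(\Delta)$. A local generator of $M$ pulls back to a regular $m$-form
on the smooth locus of $Z'$. Over $B\setminus\Delta$, a local generator of
$K_B$ pulls back to a form without zeros, so $G$ is effective there. By
equidimensionality, a component $F$ of $\phi^{-1}(\Delta)$ dominates a
component $\{y_1=0\}$ of $\Delta$. The other local coordinates $y_2,\ldots,y_m$
remain independent on $F$, so the pullback of
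$y_1^{-1}dy_1\wedge\cdots\wedge dy_m$ has a pole along $F$. Therefore
$\ord_FG\geq1$, and the claim follows.

For large $k$ the point $z_k$ lifts to $Z'$, and the sequence $b_k=\phi(z_k)$
is generic in $B$. Outside a fixed finite set of primes, if $b_k$ lies on
$\Delta$ modulo $p$ then $z_k$ lies on $G$ modulo $p$. Hence
$N^{(1)}(\Delta,b_k)\leq h_G(z_k)+O(1)$. With $A$ ample on $B$, Theorem V gives
$$h_M(z_k)=h_{K_B+\Delta}(b_k)-h_G(z_k)+O(1)\leq\epsilon\, h_A(b_k)+O(1)$$
for large $k$. Since $h_A(b_k)=O(h_k)$ and $\epsilon$ is arbitrary, we get
$M\cdot\beta\leq0$, a contradiction. \qed

\subsection{Families of binary forms}
This subsection is over $\CC$ and does not use Theorem V.

We view $\PP^n$ as the space of binary forms of degree $n$. Let $Z\to\PP^n$ be
a morphism from a smooth projective variety whose image is not contained in the
discriminant. Let $L$ be the pullback of $\cO(1)$, and $P$ the pullback of the
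universal form.

Let $E\subset Z$ be a prime divisor. Restrict $P$ to a disc transverse to $E$
at a general point, with parameter $t$. Trivialize $L$ there, and choose the
coordinate $x$ on $\PP^1$ so that $\infty$ is not a root at $t=0$. We obtain a
polynomial $P\in\CC\{t\}[x]$ whose leading coefficient is a unit. Normalize
$\ord t=1$. In terms of the roots $\alpha_i$, put
$$d_E=\ord\Disc P=\sum_{i\neq j}\ord(\alpha_i-\alpha_j),\qquad
S_E=\max_i\sum_{j\neq i}\ord(\alpha_i-\alpha_j).$$
The divisor $\sum d_EE$ has class $(2n-2)L$. We write $a^+=\max(a,0)$.

\begin{prp}\label{geom}
Suppose that $n\geq4$ and $\dim Z\geq2$. Let $\beta$ be a movable class for
which $\Omega_Z$ is nonpositive. Then
$$\sum_E(S_E-n)^+\,E\cdot\beta\ \leq\ \kappa_n\,L\cdot\beta.$$
\end{prp}

We need a local lemma and a global one. In both, $n=2g+2$ is even.

Start with $P\in\CC\{t\}[x]$ as above, with invariants $d$ and $S$. Let $\cX$
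be the double cover $y^2=P$ of the product of $\PP^1$ and the disc. Its general
fiber has genus $g$. Make a base change $t=s^e$ after which $P$ splits and the
family has semistable reduction. Let $N$ be the $\CC\{s\}$-module of sections
of the relative dualizing sheaf of a semistable model. Equivalently, $N$
consists of the relative forms $\omega$ such that $\omega\wedge ds$ is
holomorphic on a resolution of the total space. The Gauss--Manin connection and
the cup product give a symmetric bilinear form
$$\theta:N\times N\to\CC\{s\},\qquad
\theta(\omega,\omega')=\langle\omega,\nabla_{t\,d/dt}\,\omega'\rangle.$$

We define two numbers, neither of which depends on $e$. The number $c$ is such
that $t^c\Lambda$ generates $\bigwedge^gN$, where
$$\Lambda=\frac{dx}y\wedge\frac{x\,dx}y\wedge\cdots\wedge\frac{x^{g-1}dx}y.$$
The number $\tau$ is $\sum_j(1-\nu_j)^+$, where
$\nu_1,\ldots,\nu_g\in[0,\infty]$ are the orders of the elementary divisors of
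$\theta$. It depends only on $\theta$ modulo $t$. It is also the largest order
of a pole of a minor of $t^{-1}\theta$, the empty minor being $1$. If $d=0$
then $c=\tau=0$.

For a multiple root $a$ of $P|_{t=0}$, let $k_a$ be its multiplicity. Let $p_a$
be the geometric genus of the singularity of $\cX$ above it, with $p_a=0$ if
$\cX$ is smooth there.

\begin{lem}\label{local}
1. We have $\tau+2c\leq\sum_a(k_a-1+2p_a)\leq d$.

2. We have $\tau+2c\leq d-2S+g$.
\end{lem}

{\bf Proof.} 1. The Galois group $\mu_e$ acts semilinearly on $N$, so $N$ has a
basis $\eta_1,\ldots,\eta_g$ of eigenvectors. Choose $\lambda_i\in[0,1)$ such
that $\omega_i=t^{-\lambda_i}\eta_i$ is invariant. Then
$\theta(\omega_i,\omega_j)$ is a Laurent series in $t$. So a nonzero entry
$\theta(\eta_i,\eta_j)$ has nonnegative order congruent to
$\lambda_i+\lambda_j$ modulo $\ZZ$.

Let $u$ be the number of nonzero $\lambda_i$. The block of $\theta$ where
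$\lambda_i=\lambda_j=0$ has entries in $\CC\{t\}$; let $r$ be its rank modulo
$t$. After a constant change of basis, all but $r$ rows of this block are
divisible by $t$. Put $b_i=1-\lambda_i$ if $\lambda_i>0$, and $b_i=0$
otherwise. Then
$$1-\ord\theta(\eta_i,\eta_j)\leq b_i+b_j,$$
except that in those $r$ rows we must add $1$ on the right. Expanding the
minors, we get
\begin{equation}\label{e1}
\tau\leq r+2\sum b_i=r+2u-2\sum\lambda_i.
\end{equation}

Let $T$ be the monodromy on $H^1(\cX_t,\CC)$. The module $N$ is a subbundle of
the canonical extension of the Gauss--Manin system over the $s$-disc, with
quotient $N^\vee$. Consider the fiber of that extension at $s=0$. There $\mu_e$
acts as the semisimple part of $T$, and the residue of $\nabla$ is a nonzero
multiple of the logarithm of the unipotent part (see \cite{Ste}). The
nontrivial characters of $\mu_e$ occupy a subspace of dimension $2u$, on which
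$T-1$ is invertible. On the invariant subspace the residue has rank at least
$r$. Hence $r+2u\leq\rk(T-1)$.

On the other hand, $T$ is trivial on the image of $H^1(\cX_0,\CC)$. The
codimension of this image is at most the sum of the Milnor numbers of the
singularities $y^2=x^{k_a}$ of the curve $\cX_0$. Therefore
\begin{equation}\label{e2}
r+2u\leq\sum_a(k_a-1).
\end{equation}

Let $V$ be the $\CC\{t\}$-module with basis $x^idx/y$, $0\leq i<g$. For
$\omega\in V$, the form $\omega\wedge dt$ is holomorphic on the smooth locus of
$\cX$. Let $V_0\subset V$ consist of those $\omega$ for which it is holomorphic
on a resolution. By Laufer's description of the geometric genus \cite{Lau}, the
colength $l$ of $V_0$ is at most $\sum p_a$. If $\omega\in V_0$, pulling back
$\omega\wedge dt$ shows that $s^{e-1}\omega\in N$. So the coordinates of
$\omega$ in the basis $\omega_i$ have order $>-1$. They are Laurent series in
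$t$, hence they lie in $\CC\{t\}$. Taking determinants gives
$l\geq c-\sum\lambda_i$. With (\ref{e1}) and (\ref{e2}) this proves the first
inequality.

Let $\mu_a$ be the Milnor number of the plane curve $P=0$ at $(x,t)=(a,0)$. It
is also the Milnor number of $\cX$ at the point above. Durfee's formula
\cite{Dur} says that $2p_a$ is the number of nonnegative eigenvalues of the
intersection form of the Milnor fiber, so $2p_a\leq\mu_a$. Finally, $d$ is the
intersection number of the curves $P=0$ and $\partial P/\partial x=0$ over
$t=0$. By Teissier's lemma \cite{Tei} it equals $\sum_a(\mu_a+k_a-1)$. This
proves the second inequality.

2. Since $\tau\leq g$, it suffices to show that $2c\leq d-2S$. Let $\alpha$ be
a root at which the maximum $S$ is attained, and write $P=(x-\alpha)P_1$ over
$\CC\{s\}$. The curve $P_1=0$ in the $(x,s)$-plane is a union of $n-1$ smooth
branches. Its adjoint ideal has colength $\delta=e(d/2-S)$, the sum of their
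pairwise intersection numbers.

Let $Q\in\CC\{s\}[x]$ have degree $<g$ and lie in the adjoint ideal. For a
prime divisor $F$ on an embedded resolution of $P=0$, put
$A(F)=1+\ord_F(dx\wedge ds)$. The adjoint condition, and the smoothness of the
curve $x=\alpha$, give
$$\ord_FQ+A(F)\geq\ord_FP_1,\qquad A(F)\geq\ord_F(x-\alpha).$$
The first inequality is strict unless $F$ is a branch of $P_1=0$, and the
second is strict unless $F$ is the curve $x=\alpha$. Adding them, we get
$\ord_FQ+A(F)>\frac12\ord_FP$ for all $F$. So $|Q|^2/|P|$ is locally
integrable, which means that $Q\,dx/y\in N$. Thus $N$ contains a submodule of
$V\otimes\CC\{s\}$ of colength at most $\delta$, and $ec\leq\delta$. \qed

\medskip
We return to $Z$, and write $\tau_E$ and $c_E$ for the invariants of a general
disc transverse to $E$.

\begin{lem}\label{arakelov}
In the situation of proposition \ref{geom}, with $n=2g+2$, we have
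$$g\,L\cdot\beta\leq\sum_E(\tau_E+2c_E)\,E\cdot\beta.$$
\end{lem}

{\bf Proof.} Divide $P$ by a nonzero rational section $\zeta$ of $L$. Then
$y^2=P/\zeta$ is a curve of genus $g$ over $\CC(Z)$. By \cite{dJ} and
equivariant resolution, there is $\pi:Y\to Z$ as in lemma \ref{pull} over which
it extends to a family of semistable curves. We compute degrees on $Y$ with
$\beta_Y$, so divisors contracted by $\pi$ can be ignored. The bundle
$\Omega=\pi^*\Omega_Z$ is nonpositive.

Let $\cH$ be the Hodge bundle of the family. Let $E'\subset Y$ be a prime
divisor dominating a prime divisor $E\subset Z$, with ramification index $e$.
The rational section $\Lambda$ of $\det\cH$ has order
$e(\frac g2\ord_E\zeta-c_E)$ along $E'$. Hence
$$2\deg\cH=g\,L\cdot\beta-2\sum_Ec_E\,E\cdot\beta,$$
and we must show that $2\deg\cH\leq\sum\tau_E\,E\cdot\beta$.

Consider the Kodaira--Spencer form
$\Theta(\omega,\omega')=\langle\omega,\nabla\omega'\rangle$ on $\cH$, with
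values in rational sections of $\Omega$. It has logarithmic poles. So in local
coordinates $t,z_2,z_3,\ldots$ on $Z$ with $E=\{t=0\}$ we have
\begin{equation}\label{e3}
\Theta=\theta\,\frac{dt}t+\sum_{j\geq2}\theta_j\,dz_j,
\end{equation}
where the forms $\theta$ and $\theta_j$ are regular at the generic point of
$E'$. On a transverse disc, $\theta$ is the form which defines $\tau_E$.

Let $\cU\subset\cH$ be the kernel of $\Theta$. Both $\cH^\vee$ and $\cU$ are
nonpositive. Indeed, for a semistable family over a curve, subsheaves of the
dual of the Hodge bundle and of the kernel of the Kodaira--Spencer map have
degree $\leq0$ (see \cite{Zuo}). By \cite{BDPP}, a line bundle of degree
$\leq0$ on all covering families of curves has pseudo-effective dual.

Let $\cH_1\subset\cH$ be the subsheaf of those $\omega$ with
$\Theta(\omega,\cH)\subset\Omega$. There is an exact sequence
$$0\to\cU\to\cH_1\to\cH^\vee\otimes\Omega,$$
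so $\cH_1$ is nonpositive. By (\ref{e3}), at the generic point of $E'$ it
consists of those $\omega$ with $\theta(\omega,\cdot)\equiv0$ modulo $t$.

We now contract $\Theta$ with a generic tangent vector. Let $q:W\to Y$ be the
bundle of lines in $\Omega^\vee$, with the class $\beta_W$ of lemma \ref{pull}.
We get a symmetric form $\Theta_\ell$ on $q^*\cH$, with values in rational
sections of $\ell^{-1}$ and with poles only over divisors of $Y$. At the
generic point of $q^{-1}(E')$ the line $\ell$ is spanned by a vector
$\partial_t+\sum u_j\partial_{z_j}$ with $u_j$ regular, and there
\begin{equation}\label{e4}
t\,\Theta_\ell\equiv\theta\pmod t.
\end{equation}
Let $\cK\subset q^*\cH$ be the kernel of $\Theta_\ell$, a saturated subsheaf.
Let $\cQ$ be the quotient and $\rho$ its rank.

By (\ref{e4}), $\cK$ is contained in $q^*\cH_1$ at the generic point of each
$q^{-1}(E')$. The same holds trivially over the generic point of $Y$. So $\cK$
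has the same degree as $\cK\cap q^*\cH_1$, and lemma \ref{pull} gives
$\deg\cK\leq0$.

The determinant of $\Theta_\ell$ on $\cQ$ is a nonzero rational section of
$(\det\cQ)^{-2}\otimes\ell^{-\rho}$. At the generic point of $q^{-1}(E')$ it is
a minor of $\Theta_\ell$, so by (\ref{e4}) its pole there has order at most
$e\tau_E$. Since $\beta_W$ is movable and $\ell\cdot\beta_W=0$, we obtain
$2\deg\cQ\leq\sum\tau_E\,E\cdot\beta$. As $\deg\cH=\deg\cK+\deg\cQ$, the lemma
follows. \qed

\medskip
{\bf Proof of proposition \ref{geom}.} First let $n=2g+2$. By lemma \ref{local}
we have $\tau_E+2c_E\leq d_E-2(S_E-n)^+$. Lemma \ref{arakelov} gives
$$2\sum_E(S_E-n)^+E\cdot\beta\leq(2n-2-g)\,L\cdot\beta=2\kappa_n\,L\cdot\beta.$$

Now let $n=2g+1$. We apply the lemmas to $(x-a)P$ for a general $a\in\CC$. The
divisor $P=0$ in $Z\times\PP^1$ is reduced, so its general fiber
$R=\{P(a)=0\}\in|L|$ is reduced. Moreover $R$ has no component in common with
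the discriminant of $P$. Along the components of that discriminant, the extra
factor changes neither $d_E$ nor $S_E$. Along a component of $R$ there is a
single multiple root. It is double, and the curve $(x-a)P=0$ has a node there.
The corresponding surface singularity is rational, so $\tau_E+2c_E\leq1$ by
lemma \ref{local}. Thus $R$ contributes at most $L\cdot\beta$, and
$$2\sum_E(S_E-n)^+E\cdot\beta\leq(2n-1-g)\,L\cdot\beta=2\kappa_n\,L\cdot\beta.$$
This completes the proof. \qed

\subsection{Proof of the theorem}
Suppose that theorem \ref{derivative} fails for some $n\geq4$ and some $v$.
Then there are $\eta>0$ and primitive polynomials $P_k$ of degree $n$ without
multiple roots such that
$$h_k=\log H(P_k)\to\infty,\qquad\sigma_v(P_k)\geq(\kappa_n+\eta)h_k.$$
We pass to subsequences freely, so that all the limits below exist.

Choose a minimal closed subset of $\PP^n_\QQ$ containing infinitely many $P_k$,
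and keep only those terms. This subset is geometrically irreducible and of
positive dimension, and the sequence is generic in it. Let $Z_1$ be a
resolution on which the discriminant is supported on a simple normal crossings
divisor.

To make the term $-n$ in proposition \ref{geom} harmless, we add a variable and
blow up. Fix $\epsilon>0$ with $n(n+1)\epsilon<\eta$. Choose $u_k\in\QQ$ of
height at most $\epsilon h_k+O(1)$ with $\log|u_k|_v=\epsilon h_k+O(1)$. The
number of available choices tends to infinity with $k$. A given proper closed
subset of $Z_1\times\PP^1$ excludes boundedly many of them once $k$ is large.
There are countably many such subsets over $\QQ$, so we can arrange that
$z_k=(P_k,u_k)$ is generic.

On $Z=Z_1\times\PP^1$ let $D$ be the union of the discriminant locus and
$Z_1\times\{\infty\}$. For each component $D_i$ of $D$ over $\QQ$, let
$\lambda_{i}$ be a local height for $D_i$ at $v$, and put
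$$m_i=\lim_k\lambda_{i}(z_k)/h_k\geq0.$$
Components with $m_i>0$ have a common point, so there are at most
$\dim Z\leq n+1$ of them. One component, say $D_0$, has $m_0=\epsilon$.

If some $m_i$ exceeds $\epsilon$, blow up $D_0\cap D_i$ and replace $D$ by its
reduced preimage. The local height of the exceptional divisor is
$\min(\lambda_0,\lambda_i)+O(1)$. So one of its components has the value
$\epsilon$ and the others have the value $0$. The strict transforms of $D_0$
and $D_i$ have the values $0$ and $m_i-\epsilon$, and the remaining values do
not change. We are in the same situation as before, and $\sum m_i$ has dropped
by $\epsilon$. After finitely many steps we reach a model, still called
$(Z,D)$, on which all $m_i\leq\epsilon$. Hence
\begin{equation}\label{e5}
\sum_im_i\leq(n+1)\epsilon.
\end{equation}

Let $S_i$ be the common value of $S_E$ on the geometric components $E$ of
$D_i$. We claim that for $z\in Z(\QQ_v)$ outside $D$,
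\begin{equation}\label{e6}
\sigma_v(P_z)\leq\sum_iS_i\lambda_i(z)+O(1).
\end{equation}
Cover $Z$ by affine open sets on which each $D_i$ has an equation $f_i$ and on
which some fixed point of $\PP^1(\QQ)$ is never a root of $P$. Move that point
to $\infty$, which changes $\sigma_v$ by $O(1)$, and make $P$ monic. Choose a
positive integer $r$ with all $rS_i\in\ZZ$. By the definition of $S_i$, the
elementary symmetric functions of the $n$ quantities
$$P'(\alpha_j)^{-r}\prod_if_i^{\,rS_i}$$
have no pole along any divisor, so they are regular. These quantities are
therefore locally bounded in the $v$-adic topology, as are the roots
$\alpha_j$. Since $Z(\QQ_v)$ is compact, (\ref{e6}) follows.

Ample heights of $z_k$ on $Z$ are $O(h_k)$, so the sequence defines a movable
class $\beta$. It satisfies $L\cdot\beta=1$ and $D_i\cdot\beta\geq m_i$. By
proposition \ref{taut}, we may apply proposition \ref{geom} to $\beta$. With
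(\ref{e5}) and (\ref{e6}) we get
$$\kappa_n+\eta\leq\sum_iS_im_i\leq\sum_i(S_i-n)^+D_i\cdot\beta+n\sum_im_i
\leq\kappa_n+n(n+1)\epsilon.$$
This contradicts the choice of $\epsilon$. \qed

\section{Applications to approximation, and a shortcut in degree four}

\subsection{Proof of theorem \ref{gap}}\label{deduction}
Let $0<w<w_n(\xi)$. There are infinitely many irreducible $P\in\ZZ[x]$ of
degree at most $n$ with $|P(\xi)|\leq H(P)^{-w}$. Otherwise we would have
$|P(\xi)|\gg H(P)^{-w}$ for all irreducible $P$ of degree at most $n$. The same
would then hold for all nonzero $P$ of degree at most $n$, because in bounded
degree the height is multiplicative up to bounded factors.

Let $P$ be one of these polynomials, of degree $m$, and let $\alpha$ be a root
nearest to $\xi$. Every other root $\alpha'$ satisfies
$|\xi-\alpha'|\geq\frac12|\alpha-\alpha'|$. Hence
$$|P(\xi)|\gg|\xi-\alpha|\,|P'(\alpha)|.$$
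The Mahler measure $M(P)$ is comparable to $H(P)$. If $m\geq2$, theorem
\ref{derivative} gives
$$|P'(\alpha)|\geq M(P)\,e^{-\sigma_\infty(P)}\gg H(P)^{1-\kappa_n-\epsilon},$$
since $\kappa_m\leq\kappa_n$. If $m=1$, then $\alpha$ is bounded and
$|P'(\alpha)|\gg H(P)$. In both cases
$$|\xi-\alpha|\ll H(\alpha)^{-w-1+\kappa_n+\epsilon}.$$
So $w_n^*(\xi)\geq w-\kappa_n-\epsilon$, and the theorem follows. \qed

\medskip
Corollary \ref{no} follows from the case $n=4$, since $7>4+\frac52$.

\subsection{The $p$-adic case}
Let $\xi\in\QQ_p$ be transcendental. Define $w_n(\xi)$ and $w_n^*(\xi)$ by the
inequalities $|P(\xi)|_p\leq H(P)^{-w-1}$ and
$|\xi-\alpha|_p\leq H(\alpha)^{-w-1}$, where $\alpha$ runs over the algebraic
numbers of degree at most $n$ in $\overline{\QQ}_p$.

\begin{cor}
For every transcendental $\xi\in\QQ_p$ and every $n\geq 2$ we have
$w_n(\xi)\leq w_n^*(\xi)+\kappa_n$.
\end{cor}

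{\bf Proof.} As before we may take $P$ primitive and irreducible. For a root
$\alpha$ nearest to $\xi$ we have
$|P(\xi)|_p\geq|\xi-\alpha|_p\,|P'(\alpha)|_p$. If $\deg P\geq 2$, then
$|P'(\alpha)|_p\geq e^{-\sigma_p(P)}$ by Gauss's lemma, and we apply theorem
\ref{derivative} with $v=p$. If $\deg P=1$ and $|P(\xi)|_p$ is small, then
$|P'(\alpha)|_p\gg1$. \qed

\subsection{Quartics and $abc$}\label{quartics}
For $n=4$ and $v=\infty$, theorem \ref{derivative} can be deduced from the
ordinary $abc$ inequality \cite{OA2}. By \S\ref{deduction}, the same is then
true of the bound $w_4\leq w_4^*+\frac52$ and of corollary \ref{no}. We use the
standard consequence of $abc$ known as the weak Hall inequality: if $X,Y$ are
integers with $X^3\neq Y^2$, then $|X|\ll|X^3-Y^2|^{2+\epsilon}$ (see
\cite{BG}, chapter 12). A link between Hall's problem and close roots was found
by Bugeaud and Mignotte \cite{BM} in the case of monic cubics.

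Let $P\in\ZZ[x]$ be a quartic with leading coefficient $a$, roots
$\alpha_1,\ldots,\alpha_4$ and discriminant $\Delta\neq0$. Its classical
invariants $I,J$ are integers with $4I^3-J^2=27\Delta$. Hence
$|I|\ll|\Delta|^{2+\epsilon}$. The three numbers
$$a(\alpha_1-\alpha_2)(\alpha_3-\alpha_4),\quad
a(\alpha_1-\alpha_3)(\alpha_4-\alpha_2),\quad
a(\alpha_1-\alpha_4)(\alpha_2-\alpha_3)$$
are the roots of $X^3-IX\pm\sqrt\Delta$, for a suitable sign. So they are
$O(|\Delta|^{1+\epsilon})$.

Put $h=\log M(P)$ and $\lambda_{ij}=-\log\,[\alpha_i,\alpha_j]_\infty$. Number
the roots so that
$$\sigma_\infty(P)=\lambda_{12}+\lambda_{13}+\lambda_{14},\qquad
\lambda_{12}\geq\lambda_{13}\geq\lambda_{14}.$$
We have $\log|\Delta|=6h-2\sum_{i<j}\lambda_{ij}$, and the third of our three
numbers has absolute value $\exp(h-\lambda_{14}-\lambda_{23})$. Therefore
$$2\lambda_{12}+2\lambda_{13}+\lambda_{14}+\lambda_{23}+2\lambda_{24}
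+2\lambda_{34}\leq(5+6\epsilon)h+O(1).$$
All $\lambda_{ij}$ are bounded below, and the triangle inequality gives
$\lambda_{23}\geq\lambda_{13}-O(1)\geq\lambda_{14}-O(1)$. We conclude that
$\sigma_\infty(P)\leq(\frac52+3\epsilon)h+O(1)$, as required.

\end{document}
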